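# The logarithm of a universal R-matrix without the Campbell–Hausdorff formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enriquez and Halbout proved that, for a quasitriangular quantized enveloping algebra $(H,R)$, the element $\hbar\log R$ lies in the tensor square of the augmentation ideal of Drinfeld's subalgebra $H'\subset H$. We give a short proof using associative algebra. We show that one linear operator preserves one explicit submodule, and then take the logarithm of that operator. This replaces the Campbell–Hausdorff series, the universal Lie algebras and the combinatorial induction of the original proof.

## 1. Introduction

### The theorem

Let $k$ be a field of characteristic $0$ and put $K=k[[\hbar]]$. Let $H=U_\hbar(\mathfrak g)$ be a quantized universal enveloping algebra of a finite-dimensional Lie bialgebra $\mathfrak g$. The symbol $\otimes$ denotes the $\hbar$-adically completed tensor product over $K$. We call the tensor factors of $H^{\otimes N}$ its *legs*.

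Let $\Delta^{(n)}:H\to H^{\otimes n}$ be the iterated coproduct, with $\Delta^{(0)}=\varepsilon$ and $\Delta^{(1)}=\mathrm{id}$. Put
$$
\pi(a)=a-\varepsilon(a)1,\qquad \delta_n=\pi^{\otimes n}\circ\Delta^{(n)}.
$$
Drinfeld's quantized function algebra is
$$
H'=\mathcal O_\hbar(G^*)=\{a\in H:\ \delta_n(a)\in\hbar^nH^{\otimes n}\text{ for all }n\ge0\}.
$$
Its augmentation ideal is $\mathfrak m=H'\cap\ker\varepsilon$. We write $\bar\otimes$ for the completed tensor product of formal series algebras, which is recalled in §3.

The universal $R$-matrix of a quasitriangular quantization is an element $R\in1+\hbar H^{\otimes2}$ satisfying, among other things,
$$
(\Delta\otimes\mathrm{id})R=R_{13}R_{23},\qquad
(\mathrm{id}\otimes\Delta)R=R_{13}R_{12},\qquad
(\varepsilon\otimes\mathrm{id})R=(\mathrm{id}\otimes\varepsilon)R=1. \tag{1}
$$

**Theorem** (Enriquez–Halbout [EH, Theorem 0.1]). *If $R\in1+\hbar H^{\otimes2}$ satisfies (1), then*
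$$
\hbar\log R\ \in\ \mathfrak m\,\bar\otimes\,\mathfrak m\ \subset\ H'\,\bar\otimes\,H'.
$$

The statement in the arXiv text of [EH] has the misprint $\hbar^{-1}\log R$. Its abstract and its proof use $\hbar\log R$, as we do.

### Previous work

Gavarini and Halbout [GH] proved that conjugation by $R$ preserves $H'\bar\otimes H'$. Enriquez and Halbout [EH] then proved the Theorem and deduced the result of [GH] from it. The Theorem is used, for example, in [EGH] and [GG].

The proof in [EH] introduces Lie algebras $F_{(n,p)}$ by generators and relations, and forms alternating sums of iterated Campbell–Hausdorff products in them. Three lemmas restrict the multidegrees that can occur in these sums. An induction on subsets of an $n\times p$ grid then bounds their total degree from below.

Another method for statements of this kind is successive approximation in powers of $\hbar$. It is used for twists in [EH2] and [HT, §4.2]. Applied to $R$, it also needs the Campbell–Hausdorff series, together with the commutativity of $H'/\hbar H'$ and a lifting step at every order.

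### What is new

The contribution of this note is the proof in §2. It controls $\log R$ through conjugation by $R$, which reverses the direction of the argument in [EH]. The only fact about logarithms it needs is that
$$
\log(uv^{-1})=\log u-\log v\qquad\text{when $u$ and $v$ commute.}
$$
It uses no Lie theory, no cancellation in alternating sums and no successive approximation.

We apply this identity to a left and a right multiplication operator, a device familiar from the relative modular operator in the theory of relative entropy. The product formula (2) below is standard and also underlies [GH] and [EH]. Section 3 contains the routine passage from the estimate of §2 to the Theorem.

## 2. The valuation estimate

For $u\equiv1 \pmod\hbar$ in an $\hbar$-adically complete $K$-algebra, set
$$
\log u=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}(u-1)^m .
$$
Homomorphisms of such algebras are continuous, so they commute with $\log$.

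**Proposition.** *For all $n,p\ge1$,*
$$
(\delta_n\otimes\delta_p)(\log R)\in\hbar^{\,n+p-1}H^{\otimes(n+p)}.
$$

**Proof.** Put $N=n+p$ and $A=H^{\otimes N}$. Iterating (1) gives
$$
P:=(\Delta^{(n)}\otimes\Delta^{(p)})(R)=Q_1Q_2\cdots Q_n,
\qquad Q_i=R_{i,N}R_{i,N-1}\cdots R_{i,n+1}. \tag{2}
$$
Put $Q=Q_2\cdots Q_n$, with $Q=1$ if $n=1$. Thus $P=Q_1Q$, and $Q$ does not involve the first leg.

For $S\subset\{1,\dots,N\}$, let $A_S\subset A$ be the copy of $H^{\otimes|S|}$ placed in the legs $S$, with $1$ in all other legs. Define
$$
M=\sum_{S\ni1}\hbar^{|S|-1}A_S .
$$
This is a unital subalgebra of $A$, because $|S\cup S'|-1\le(|S|-1)+(|S'|-1)$ when both sets contain $1$. It is closed, because it contains $\hbar^{N-1}A$.

*Step 1: the operator $T(a)=PaQ^{-1}$ maps $M$ into $M$.*

Let $a\in A_S$. If neither $i$ nor $j$ is in $S$, then $R_{ij}$ commutes with $a$. If both are in $S$, then $R_{ij}aR_{ij}^{-1}\in A_S$. If exactly one is in $S$, then $R\equiv1\pmod\hbar$ gives
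$$
R_{ij}\,a\,R_{ij}^{-1}\in a+\hbar A_{S\cup\{i,j\}},
$$
so the one new leg comes with one new factor $\hbar$. Hence conjugation by any $R_{ij}$, and therefore by $Q$, maps $M$ into $M$.

Moreover $R_{1j}\in1+\hbar A_{\{1,j\}}\subset M$, so $Q_1\in M$. Thus $T(a)=Q_1\,(QaQ^{-1})\in M$ for every $a\in M$.

*Step 2: take the logarithm of $T$.*

Left multiplication by $P$ and right multiplication by $Q$ commute, and both are congruent to the identity modulo $\hbar$. Therefore $(\log T)(a)=(\log P)\,a-a\,(\log Q)$. Taking $a=1\in M$ and using Step 1, we get
$$
\log P-\log Q=\sum_{m\ge1}\frac{(-1)^{m-1}}{m}\,(T-\mathrm{id})^m(1)\ \in\ M .
$$

Now apply $\pi^{\otimes N}$. Since $\pi(1)=0$, this map kills $A_S$ for every proper subset $S$ of $\{1,\dots,N\}$. So it kills $\log Q\in A_{\{2,\dots,N\}}$, and it maps $M$ into $\hbar^{N-1}A$. Hence
$$
(\delta_n\otimes\delta_p)(\log R)=\pi^{\otimes N}(\log P)\in\hbar^{N-1}A. \qquad\blacksquare
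$$

## 3. Proof of the Theorem

It remains to unwind the meaning of $\bar\otimes$. We recall the standard description of $H'$ as a formal series algebra ([Dr, §7], [Ga, Theorem 1.6 and §3.5]; see also [Ga2, §3.1]). It holds for every quantized enveloping algebra of a finite-dimensional $\mathfrak g$, quasitriangular or not, and it is the only result we quote.

> There are $x_1,\dots,x_d\in\ker\varepsilon$ lifting a basis of $\mathfrak g$ such that, with $x^\alpha=x_1^{\alpha_1}\cdots x_d^{\alpha_d}$ and $|\alpha|=\alpha_1+\dots+\alpha_d$,
> $$H'=\Big\{\sum_{\alpha\in\mathbb N^d}c_\alpha x^\alpha:\ c_\alpha\in\hbar^{|\alpha|}K\Big\}.$$

The $x^\alpha$ form a topological basis of $H$, since they lift a Poincaré–Birkhoff–Witt basis of $U(\mathfrak g)$. So $H'$ consists of the ordered formal series in the variables $\hbar x_i$. Its completed tensor square consists of the formal series in two sets of these variables:
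$$
H'\bar\otimes H'=\Big\{\sum_{\alpha,\beta}c_{\alpha\beta}\,x^\alpha\otimes x^\beta:\ c_{\alpha\beta}\in\hbar^{|\alpha|+|\beta|}K\Big\}\subset H^{\otimes2}.
$$
The submodule $\mathfrak m\bar\otimes\mathfrak m$ consists of the series with $c_{0\beta}=c_{\alpha0}=0$. These are the series killed by both $\varepsilon\otimes\mathrm{id}$ and $\mathrm{id}\otimes\varepsilon$.

The following criterion is known (compare [EH, Proposition 2.1]). We include a direct proof.

**Lemma.** *An element $z\in H^{\otimes2}$ lies in $H'\bar\otimes H'$ if and only if*
$$
(\delta_n\otimes\delta_p)(z)\in\hbar^{n+p}H^{\otimes(n+p)}\qquad\text{for all }n,p\ge0. \tag{3}
$$

**Proof.** Necessity holds term by term. For sufficiency, first note that for $w=\sum c_\alpha x^\alpha\in H$ and an integer $s\ge0$,
$$
\delta_n(w)\in\hbar^{n+s}H^{\otimes n}\ \text{ for all }n\ge0
\quad\Longrightarrow\quad
c_\alpha\in\hbar^{|\alpha|+s}K\ \text{ for all }\alpha. \tag{4}
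$$
Indeed, $w=\delta_0(w)1+\delta_1(w)$ is then divisible by $\hbar^s$, and $\hbar^{-s}w\in H'$.

We apply (4) to each leg in turn. Let $z$ satisfy (3), and write $z=\sum_\alpha x^\alpha\otimes z_\alpha$ with $z_\alpha=\sum_\beta c_{\alpha\beta}x^\beta$. For $p\ge0$ and any $K$-linear form $f:H^{\otimes p}\to K$, the element
$$
w=(\mathrm{id}\otimes f\delta_p)(z)=\sum_\alpha f(\delta_pz_\alpha)\,x^\alpha
$$
satisfies the hypothesis of (4) with $s=p$. Hence $f(\delta_pz_\alpha)\in\hbar^{|\alpha|+p}K$. Letting $f$ run through the coordinate forms of a topological basis, we get $\delta_p(z_\alpha)\in\hbar^{p+|\alpha|}H^{\otimes p}$ for all $p$. Now (4), with $w=z_\alpha$ and $s=|\alpha|$, gives $c_{\alpha\beta}\in\hbar^{|\alpha|+|\beta|}K$. $\blacksquare$

**Proof of the Theorem.** Let $z=\hbar\log R$. The counit identities in (1) give
$$
(\varepsilon\otimes\mathrm{id})z=(\mathrm{id}\otimes\varepsilon)z=0,
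$$
so (3) holds when $n=0$ or $p=0$. For $n,p\ge1$ it holds by the Proposition. By the Lemma, $z\in H'\bar\otimes H'$. Since both counits kill $z$, it lies in $\mathfrak m\bar\otimes\mathfrak m$. $\blacksquare$

## 4. Complement: the Gavarini–Halbout theorem

The corollary drawn in [EH] also follows directly from the three cases in Step 1.

**Corollary** ([GH]). *Conjugation by $R$ restricts to an automorphism of $H'\bar\otimes H'$.*

**Proof.** Fix $n,p\ge0$ and keep the notation of §2, noting that $P=1$ if $np=0$. Put
$$
B=\sum_{S\subset\{1,\dots,N\}}\hbar^{|S|}A_S .
$$
The three cases in Step 1 apply equally to $R_{ij}^{-1}$. They show that conjugation by $P^{\pm1}$ maps $B$ into $B$.

Let $z\in H'\bar\otimes H'$ and $Z=(\Delta^{(n)}\otimes\Delta^{(p)})(z)$. Write $\mathrm{id}=\pi+\varepsilon(\cdot)1$ in every leg. This expresses $Z$ as a sum over subsets $S$. The term indexed by $S$ is $(\delta_a\otimes\delta_b)(z)$ placed in the legs $S$, where $a=|S\cap\{1,\dots,n\}|$ and $b=|S|-a$. So $Z\in B$ by (3), and
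$$
(\delta_n\otimes\delta_p)(R^{\pm1}zR^{\mp1})=\pi^{\otimes N}(P^{\pm1}ZP^{\mp1})\in\pi^{\otimes N}(B)\subset\hbar^NA .
$$
The Lemma gives $R^{\pm1}zR^{\mp1}\in H'\bar\otimes H'$. $\blacksquare$

## References

[Dr] V. G. Drinfeld, *Quantum groups*, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798–820.

[EGH] B. Enriquez, F. Gavarini, G. Halbout, *On the unicity of braidings of quasitriangular Lie bialgebras*, arXiv:math/0207235.

[EH] B. Enriquez, G. Halbout, *A ħ-adic valuation property of universal R-matrices*, arXiv:math/0204227.

[EH2] B. Enriquez, G. Halbout, *Poisson algebras associated to quasi-Hopf algebras*, arXiv:math/0211357.

[Ga] F. Gavarini, *The quantum duality principle*, Ann. Inst. Fourier **52** (2002), 809–834.

[Ga2] F. Gavarini, *Quantum duality principle for quantum continuous Kac–Moody algebras*, J. Lie Theory **32** (2022), 839–862.

[GG] G. A. García, F. Gavarini, *Quantum group deformations and quantum R-(co)matrices vs. Quantum Duality Principle*, arXiv:2403.15096.

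[GH] F. Gavarini, G. Halbout, *Tressages des groupes de Poisson formels à dual quasitriangulaire*, J. Pure Appl. Algebra **161** (2001), 295–307.

[HT] G. Halbout, X. Tang, *Quantization of Poisson–Hopf stacks associated with group Lie bialgebras*, arXiv:math/0703359.
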